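\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\match}{\mathfrak{M}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CF}{\mathrm{CF}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

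\begin{document}

\title{Cycle factor universality and Gaussian renewals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which $2$-regular graphs on $n$ vertices does one random $3$-regular graph typically contain? Kahn, Lubetzky and Wormald showed that a factor into cycles of a single prescribed length $k\mid n$ appears once $k\ge K=[1-\frac12\log_2 3]^{-1}\log_2(2n/e)$.

We prove that at this same point the graph contains \emph{all} $2$-regular graphs on $n$ vertices of girth at least $K$ simultaneously, each with asymptotically the same number of embeddings. Shorter cycles are allowed up to a bound with an optimal constant, and the gap in the threshold for a single $k$ is closed. The corresponding statements hold in degrees $4$, $5$ and $6$. In degree $d\ge7$ we obtain universality at girth $(2+o(1))\log_{d-1}n$ and show that the second moment explodes below it; the exact threshold remains open there.

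The proof represents all mixed second moments by one Gaussian integral of renewal sequences with random complex weights. The main part of the integrand does not depend on the cycle lengths.
\end{abstract}

\maketitle

\section{Introduction}

A $2$-factor of a graph is a spanning subgraph whose components are cycles; it is a $k$-cycle factor if they all have length $k$. Let $\cG(n,d)$ be the uniform distribution on $d$-regular graphs with $n$ vertices, where $d\ge3$ is fixed and $dn$ is even. We study the following question.
\begin{quote}
\emph{(Universality for $2$-factors.)} How large must $k=k(n)$ be for $G\sim\cG(n,d)$ to contain, with high probability (w.h.p.), every $2$-regular graph on $n$ vertices of girth at least $k$?
\end{quote}
For $k=n$ this asks for a Hamilton cycle, which exists by the theorems of Robinson and Wormald~\cite{RW92,RW94}. Set
\[
a=a_d=(d-1)\Big(\frac{d-2}{d}\Big)^{(d-2)/2},\qquad K_d(n)=\log_a\frac{2n}{e},\qquad \Delta_k=\sqrt k\,\Big(\frac{e\,a^k}{2n}\Big)^{n/k}.
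\]
For $k=o(n)$ dividing $n$, the expected number of $k$-cycle factors in the configuration model is asymptotic to $\Delta_k$. Kahn, Lubetzky and Wormald~\cite{KLW} proved that a random cubic graph w.h.p.\ has a $k$-cycle factor if $k\mid n$ and $k\ge K_3(n)\approx4.82\log_2n$, and w.h.p.\ has none if $k\le K_3(n)-\frac{\log^2n}{n}$. They also found the limit law of the number of these factors. More recently, Adler and Haber~\cite{AH} determined the distribution of the number of cycles in a uniform $2$-factor of $G$.

Universality has been studied in the binomial random graph. Ferber, Kronenberg and Luh~\cite{FKL} found the order of the threshold for fixed girth. Cohen Antonir, Lichev and Zhukovskii~\cite{CLZ} found the optimal girth up to a constant factor when the average degree lies between $C\log n$ and $n^{o(1)}$. We know of no such result for $\cG(n,d)$ with $d$ fixed. A union bound cannot give one: there are $e^{\Theta(\sqrt n)}$ graphs to embed, while with probability $n^{-O(1)}$ the graph $G$ has a component on $d+1$ vertices and contains none of them.

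Our main result answers the question for $3\le d\le6$: universality holds as soon as the $k$-cycle factor is expected to appear. Write $\emb(F,G)$ for the number of injective homomorphisms from $F$ to $G$, and $C_n$ for the $n$-cycle. Let $\cF(g,k,c)$ be the family of (isomorphism types of) $2$-regular graphs on $n$ vertices that have girth at least $g$ and in which, for every $\ell<k$, at most $c\,a^\ell$ vertices lie on $\ell$-cycles.

\begin{maintheorem}\label{thm-main}
Let $3\le d\le 6$ and $G\sim\cG(n,d)$. W.h.p.\ $G$ contains every $2$-regular graph on $n$ vertices of girth at least $K_d(n)$.

More generally, fix $0<c<e/2$, let $g\le n$ tend to infinity arbitrarily slowly, and let $k$ be an integer with $\Delta_k\to\infty$ (for instance, any $k\ge K_d(n)$). Then $\cF=\cF(g,k,c)$ satisfies
\begin{equation}\label{eq-main}
\max_{F\in\cF}\bigg|\frac{\emb(F,G)}{\emb(C_n,G)}-1\bigg|\longrightarrow0\quad\text{in probability.}
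\end{equation}
\end{maintheorem}

It follows that the number of copies of any $F\in\cF$, divided by its mean, has the limit law found by Janson~\cite{Janson} for Hamilton cycles, namely that of
\begin{equation}\label{eq-W}
W=\prod_{j\ge3\text{ odd}}\Big(1-\frac{2}{(d-1)^j}\Big)^{Z_j}e^{1/j},
\end{equation}
where the $Z_j$ are independent Poisson variables with means $(d-1)^j/(2j)$.

\begin{remark*}
The hypothesis $g\to\infty$ is needed, since $G$ has no cycle of a given fixed length with probability bounded away from $0$. The constant $e/2$ cannot be increased. Indeed, for $c>e/2$ take $m_\ell=2\lfloor ca^\ell/(2\ell)\rfloor$ cycles of each length $\ell\in[L/2,L]$, and let $n=\sum\ell m_\ell$ and $L\to\infty$. The resulting graph has at least $\prod(2\ell m_\ell/e)^{m_\ell}\ge a^ne^{\Omega(n/\log n)}$ automorphisms, so w.h.p.\ it is absent by~\eqref{eq-mu} below.
\end{remark*}

The condition on $k$ is also exact. The next corollary removes the gap between the two bounds of~\cite{KLW}.

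\begin{maincoro}\label{cor-window}
Let $3\le d\le6$ and $k\mid n$. The probability that $G\sim\cG(n,d)$ has a $k$-cycle factor tends to $1$ if and only if $\Delta_k\to\infty$, and tends to $0$ if and only if $\Delta_k\to0$.
\end{maincoro}

The restriction on $d$ comes from the inequality $a_d<\sqrt{d-1}$. The ratio $a_d^2/(d-1)$ equals $\frac23,\frac34,\frac{108}{125},\frac{80}{81}$ for $d=3,4,5,6$, and exceeds $1$ for $d\ge7$. Thus for $d\ge7$ we have $\log_{d-1}n<K_d(n)<2\log_{d-1}n$ for large $n$. Near $K_d(n)$ a factor then uses many more $k$-cycles than the square root of their expected number in $G$, and the behavior changes.

\begin{maintheorem}\label{thm-large}
Fix $d\ge7$ and $\epsilon>0$, and let $G\sim\cG(n,d)$.
\begin{enumerate}[(a)]
\item The family of all $2$-regular graphs on $n$ vertices of girth at least $(2+\epsilon)\log_{d-1}n$ satisfies~\eqref{eq-main}. In particular, w.h.p.\ $G$ contains all of them.
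\item If $k\mid n$ and $k\ge K_d(n)$, then w.h.p.\ $G$ has vertex-disjoint $k$-cycles covering all but $n^{1-\Omega(1)}$ vertices. If $k\le(1-\epsilon)K_d(n)$, then w.h.p.\ every collection of vertex-disjoint $k$-cycles misses $\Omega(n)$ vertices.
\item If $k\mid n$ and $K_d(n)\le k\le(2-\epsilon)\log_{d-1}n$, then for large $n$ the number $\CF_k$ of $k$-cycle factors in the configuration model satisfies $\E[\CF_k^2]\ge\exp(n^{\epsilon/2})\,\E[\CF_k]^2$.
\end{enumerate}
\end{maintheorem}

\begin{remark*}
It is stated in~\cite{KLW}, without details, that the argument there extends to every fixed degree, and this extension is used in~\cite{DM}. Theorem~\ref{thm-main} proves the resulting threshold for $d=4,5,6$. By Theorem~\ref{thm-large}(c), the second moment bound on which that argument rests is false near $K_d(n)$ for $d\ge7$. We expect $K_d(n)$ to be the threshold for exact factors in those degrees as well, but we have not proved this.
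\end{remark*}

The proof starts from the usual classification of two $2$-factors by their common paths and cycles~\cite{RW92,FJMRW,Robalewska,KLW}. In~\cite{KLW}, reassembling the common paths into $k$-cycles leads to a renewal process without replacement, followed one cycle at a time. We instead give each path length a random complex weight. The mixed second moment of any two cycle types then becomes an exact integral of products of ordinary renewal sequences, with one factor per cycle. The device behind this is the classical orthogonality of monomials in complex Gaussians~\cite{Bargmann}; see~\cite{EH} for a Gaussian integral that counts regular graphs.

The weights are as follows. Let $\xi_1,\xi_2,\ldots$ be standard complex Gaussians ($\E|\xi_i|^2=1$) and let $\gamma$ be a Gamma variable with shape $N=\frac12((d-2)n+1)$ and scale $1$, all independent. Put $w_1=(d-2)(d-3)$ and $w_i=2(d-2)^2$ for $i\ge2$, and define
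\begin{equation}\label{eq-U}
x_i=\xi_i\sqrt{\frac{w_i}{2\gamma}},\qquad p(z)=\sum_{i\ge1}x_iz^i,\qquad U_\ell=[z^\ell]\,\frac{zp'(z)}{1-p(z)}.
\end{equation}
Almost surely $p$ is analytic in the open unit disc. If $p$ were a probability generating function, $U_\ell/p'(1)$ would be the probability that a renewal process with a size-biased first step hits $\ell$. The only analytic input we need is the following description of $(U_\ell)$.

\begin{maintheorem}\label{thm-renewal}
Fix $d\ge3$, let $q=d-1$, and fix $q^{-1/2}<\theta<1$. There are constants $C,\delta>0$ and a partition into three events $\cD,\cS,\cR$, determined by $x=(x_i)$, such that for large $n$ and all $\ell\ge1$:
\begin{enumerate}[(a)]
\item (Dominant zero.) On $\cD$, the function $1-p$ has a zero $\zeta$ with $(q\theta)^{-1}\le|\zeta|\le\theta$ and $|\zeta^\ell U_\ell-1|\le C\theta^\ell$.
\item (Small weights.) On $\cS$ we have $|U_\ell|\le a^{\ell/10}$.
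\item (Remainder.) On $\cR$ we have $|U_\ell|^2\le C\ell^2B^\ell$, where $B\ge a$ is a random variable with $\E[B^n;\cR]\le(a-\delta)^n$.
\end{enumerate}
\end{maintheorem}

On $\cD$, the product of $U_\ell$ over the cycles of a $2$-factor is close to $\zeta^{-n}$ whatever the cycle lengths are. This is the source of~\eqref{eq-main}. It also spares us a new application of small subgraph conditioning, since every count is compared directly with the number of Hamilton cycles.

\begin{example*}[cubic graphs]
For $d=3$, the event $\cD$ says that $p(\omega z)$ is close to $z^2/(2-z)$ for some $\omega$ with $|\omega|=2^{-1/2}$. This is the geometric law of the common path lengths that appears in~\cite{KLW}.
\end{example*}

\subsection{Applications to contiguity and decompositions}
Two sequences of probability measures are \emph{contiguous} if the same events hold w.h.p.\ under both. Let $\cG(n,F,d)$ be the law of the union of a uniform copy of $F$ and an independent sample of $\cG(n,d-2)$, conditioned on their sharing no edge. Its contiguity to $\cG(n,d)$ is known for $F=C_n$~\cite{Janson,MRRW} and, when $d=3$, for $k$-cycle factors with $k\ge K_3(n)$~\cite{KLW}.

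\begin{maincoro}\label{cor-contig}
Let $F=F(n)$ belong to the family in Theorem~\ref{thm-main} or in Theorem~\ref{thm-large}(a). The total variation distance between $\cG(n,F,d)$ and $\cG(n,C_n,d)$ tends to $0$, and $\cG(n,F,d)$ is contiguous to $\cG(n,d)$.

Consequently, if $d=2r+1$ is fixed and $F_1,\ldots,F_r$ are $2$-regular graphs on $n$ vertices of girth at least $K_3(n)$, then w.h.p.\ $G\sim\cG(n,d)$ decomposes into copies of $F_1,\ldots,F_r$ and a perfect matching.
\end{maincoro}

\subsection{Notation and organization}
Throughout, $q=d-1$, and $m_\ell=m_\ell(F)$ is the number of $\ell$-cycles in $F$. The symbol $\lesssim$ hides constants independent of $n$, and $\|\cdot\|_2$ is the $L^2$ norm of a random variable.

Theorem~\ref{thm-renewal} is proved in \S\ref{sec-renewal}, and the Gaussian formula in \S\ref{sec-framework}. In \S\ref{sec-far} we bound the contribution of $\cS$ and $\cR$. The comparison with Hamilton cycles is in \S\ref{sec-compare}, which proves Theorem~\ref{thm-main}, Theorem~\ref{thm-large}(a) and both corollaries. The rest of Theorem~\ref{thm-large} is proved in \S\ref{sec-large}.

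\section{Renewal sequences with Gaussian weights}\label{sec-renewal}

We identify a sequence $x$ (with $x_1=0$ if $d=3$) with its power series $p$, and set
\[
\|x\|^2=\sum_{i:\,w_i>0}\frac{2|x_i|^2}{w_i},\qquad
V(u)=\frac12\sum_{i\ge1}w_iu^i=\frac{q-1}{2}\cdot\frac{u(q-2+qu)}{1-u}.
\]
Let $(e_i)$ be a finitely supported unit vector, indexed by the $i$ with $w_i>0$, and let $\Lambda(x)=\sum e_ix_i\sqrt{2/w_i}$. Under~\eqref{eq-U}, $\sqrt\gamma\,\Lambda(x)$ is a standard complex Gaussian independent of $\gamma$, so
\begin{equation}\label{eq-tail}
\P\big(|\Lambda(x)|^2>t\big)=\E e^{-t\gamma}=(1+t)^{-N}.
\end{equation}
In particular, if $w_i>0$ then
\begin{equation}\label{eq-tail-x}
\P(|x_i|>t)=(1+2t^2/w_i)^{-N}\le\big(w_i/(2t^2)\big)^N.
\end{equation}

\subsection{The cost of a zero}
For $|\omega|=q^{-1/2}$ let $p_\omega(z)=V(\bar\omega z)/V(1/q)$. Since $V(1/q)=(q-1)/2$,
\[
1-p_\omega(z)=\frac{(1-q\bar\omega z)(1+\bar\omega z)}{1-\bar\omega z}.
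\]
Hence the only zero of $1-p_\omega$ in the unit disc is a simple zero at $\omega$.

\begin{lemma}\label{lem-variational}
We have $1<a<q$. If $p$ is analytic in the unit disc and $p(z_0)=1$ with $|z_0|<1$, then
\[
|z_0|^{-2}\,(1+\|x\|^2)^{-(d-2)/2}\le a,
\]
with equality only if $|z_0|=q^{-1/2}$ and $p=p_{z_0}$.
\end{lemma}

\begin{proof}
Let $u=|z_0|^2$. By Cauchy--Schwarz, $1=|p(z_0)|^2\le\|x\|^2V(u)$, with equality only if $p(z)=V(\bar z_0z)/V(u)$. It therefore suffices to show that
\[
\phi(u)=u^{-1}\big(1+1/V(u)\big)^{-(q-1)/2}
\]
has its unique maximum on $(0,1)$ at $u=1/q$, where $\phi(1/q)=a$. Write $V=\frac{q-1}2A$. The derivative of $\phi$ has the sign of
\[
(q-1)uA'-A\big((q-1)A+2\big)=\frac{u(1-qu)}{(1-u)^2}\Big[(q-2)(q-3)+2q(q-2)u+q(q-1)u^2\Big].
\]
The bracket is positive for $u>0$ and integer $q\ge2$, which proves the claim. Finally, $a>\phi(1^-)=1$, and $a<q$ by definition.
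\end{proof}

Very large weights are handled by a cruder bound. Let $r=\sup\{s\le1:\sum|x_i|s^i\le1\}$.

\begin{lemma}\label{lem-crude}
We have $|U_\ell|\le\ell r^{-\ell}$ for all $\ell$. Moreover, there are constants $s_0\le a^{-1/2}$ and $1<b<a$ such that $\E[r^{-2n};\,r<s_0]\lesssim nb^n$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq-log}
U_\ell=\ell\,[z^\ell]\sum_{j\ge1}p(z)^j/j.
\end{equation}
So $|U_\ell|r^\ell/\ell$ is at most the probability that a (possibly defective) renewal process with step law $(|x_i|r^i)$ hits $\ell$. This gives the first assertion.

Fix $\eta>0$ so small that $b=(1-\eta)^{-(d-1)}<a$. Let $j$ be the first index with $w_j>0$; thus $j=2$ if $d=3$ and $j=1$ otherwise. If $r<s\le1$, then $|x_j|s^j>1-\eta$, or $|x_i|s^i>\eta2^{j-i}$ for some $i>j$. By~\eqref{eq-tail-x}, for all $s$ below a small constant $s_0$,
\[
\P(r<s)\le\Big(\frac{w_js^{2j}}{2(1-\eta)^2}\Big)^N+\sum_{i>j}\Big(\frac{w_i4^{i-j}s^{2i}}{2\eta^2}\Big)^N\le2b^n\Big(\frac{w_js^{2j}}2\Big)^N.
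\]
The last factor equals $s^{2n+2}$ for $d=3$ and $s^{2n+1}$ for $d=4$. For $d\ge5$ and $s_0$ small it is at most $s^{4N/3}\le s^{2n+2/3}$. So $\P(r<s)\le2b^ns^{2n+1/2}$ for $s\le s_0$, and
\[
\E[r^{-2n};\,r<s_0]=s_0^{-2n}\P(r<s_0)+\int_0^{s_0}2ns^{-2n-1}\P(r<s)\,ds\le2b^n(1+4n).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm-renewal}}
Write $|h|_s=\max_{|z|\le s}(|h(z)|+|h'(z)|)$. If $1-p$ has no zero in $|z|\le s<1$, then Cauchy's formula gives
\begin{equation}\label{eq-cauchy}
|U_\ell|\le s^{-\ell}\max_{|z|=s}\Big|\frac{p'(z)}{1-p(z)}\Big|.
\end{equation}

Fix $R$ with $q^{-1/2}/\theta<R<1$, and let $\cD$ be the event that $|p-p_\omega|_R<\eta$ for some $\omega$ with $|\omega|=q^{-1/2}$. If the constant $\eta$ is small, Rouch\'e's theorem shows that on $\cD$ the function $1-p$ has exactly one zero $\zeta$ in $|z|\le R$, that this zero is simple, and that $(q\theta)^{-1}\le|\zeta|\le\theta R$. Also $p'/(1-p)$ is uniformly bounded on $|z|=R$. The residues of $z^{-\ell}p'/(1-p)$ at $0$ and $\zeta$ are $U_\ell$ and $-\zeta^{-\ell}$. Hence $|U_\ell-\zeta^{-\ell}|\le CR^{-\ell}$, which gives~(a).

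Let $\cS=\{|p|_s<\frac12\}\setminus\cD$ with $s=a^{-1/10}$. Then (b) follows from~\eqref{eq-cauchy}.

Let $\cR$ be the remaining event, which we split into three parts. Put $L=s_0^{-2}$ and
\[
\cK=\{x:\ |x_i|\le Li\sqrt{w_i}\ \text{ for all }i\}.
\]
Where $r<s_0$, take $B=r^{-2}$. By Lemma~\ref{lem-crude} this part contributes $O(nb^n)$ to $\E[B^n;\cR]$. Where $r\ge s_0$ and $x\notin\cK$, take $B=L$. This part contributes at most $1$, because~\eqref{eq-tail-x} gives $\P(x\notin\cK)\le\sum_i(2L^2i^2)^{-N}\le L^{-n}$.

It remains to treat $\cK\cap\cR$. The set $\cK$ is compact in the product topology, and the map $x\mapsto p$ is continuous on $\cK$ for each norm $|\cdot|_s$ with $s<1$. So $\cK\cap\cR$ is compact, and it contains neither $0$ nor any $p_\omega$.

Fix a point $x^0$ of this set, with power series $p^0$. Let $u_0$ be the least value of $|z|^2$ over the zeros of $1-p^0$ in the unit disc, with $u_0=1$ if there are none. We claim that there are $0<u<u_0$ and $0<t<\|x^0\|^2$ such that $B=\max(a,1/u)$ satisfies
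\begin{equation}\label{eq-local}
B\,(1+t)^{-(d-2)/2}<a.
\end{equation}
If $u_0>1/a$, take $u=1/a$ and any $t\in(0,\|x^0\|^2)$. Otherwise the inequality of Lemma~\ref{lem-variational} is strict at $x^0$, and we take $u$ and $t$ close enough to their upper bounds.

Choose $\Lambda$ as in~\eqref{eq-tail} with $|\Lambda(x^0)|^2>t$. On a small neighborhood of $x^0$ in $\cK$ we have $|\Lambda(x)|^2>t$, and~\eqref{eq-cauchy} with $s=\sqrt u$ gives $|U_\ell|^2\le CB^\ell$ there. By~\eqref{eq-tail} this neighborhood has probability at most $(1+t)^{-(d-2)n/2}$. By~\eqref{eq-local} it contributes at most $(a')^n$ for some $a'<a$. Finitely many such neighborhoods, chosen independently of $n$, cover $\cK\cap\cR$. Assigning to each remaining point the value of $B$ from the first one that contains it proves~(c).
\qed

\section{Second moment analysis of 2-factors: framework}\label{sec-framework}

We work in the configuration model~\cite{Bollobas}: every vertex of $[n]$ carries $d$ half-edges, and these are paired uniformly. Conditioned on the resulting multigraph being simple, it has law $\cG(n,d)$. Let $\match(2j)=(2j-1)!!$ be the number of pairings of $2j$ points.

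\subsection{Expected number of embeddings}
Let $F$ be a simple $2$-regular graph on $n$ vertices. An \emph{embedding} of $F$ consists of a bijection $V(F)\to[n]$ and an assignment of distinct half-edges of the image of each vertex to its two edges, such that the two half-edges assigned to any edge are paired. Let $X_F$ be the number of embeddings. When the multigraph $G$ is simple, $X_F=\emb(F,G)$. The mean of $X_F$ does not depend on $F$, and by Stirling's formula it is
\begin{equation}\label{eq-mu}
\mu=n!\,(d(d-1))^n\,\frac{\match((d-2)n)}{\match(dn)}=(1+o(1))\sqrt{2\pi n}\;a^n.
\end{equation}
The number of copies of $F$ is $X_F/|\Aut F|$, where $|\Aut F|=\prod m_\ell!\,(2\ell)^{m_\ell}$. Hence $\E\,\CF_k\le(1+o(1))\Delta_k$ for all $k\mid n$, with asymptotic equality if $k=o(n)$.

We use the following known results; see also~\cite[Ch.~9]{JLR}. Note that $X_{C_n}$ is $2n$ times the number of Hamilton cycles.

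\begin{theorem}[\cite{Bollobas,RW92,FJMRW,Janson}]\label{thm-known}
Fix $d\ge3$.
\begin{enumerate}[(i)]
\item The probability that the multigraph is simple tends to $e^{-(d^2-1)/4}$.
\item $\E X_{C_n}^2=\big(\frac d{d-2}+o(1)\big)\mu^2$.
\item Conditioned on simplicity, $X_{C_n}/\mu$ converges in distribution to $e\,W$, with $W$ as in~\eqref{eq-W}. This holds jointly with the convergence of the number of $j$-cycles to $Z_j$, for $j\ge3$. Moreover, $W>0$ almost surely and $\E W=1$.
\end{enumerate}
\end{theorem}

\subsection{Mixed moments via intersection patterns}
Let $y_3,y_4,\ldots$ be independent centered complex Gaussians with $\E|y_\ell|^2=2\ell$, independent of $x$, and define
\[
f_F=\prod_{\ell}(U_\ell+y_\ell)^{m_\ell(F)}.
\]

\begin{lemma}\label{lem-identity}
For any two simple $2$-regular graphs $F,F'$ on $n$ vertices, $\E[X_FX_{F'}]=\mu\,\E[f_F\overline{f_{F'}}]$.
\end{lemma}

\begin{proof}
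Say that a spanning subgraph of $F$ has type $(\alpha,\beta)$ if it consists of $\alpha_i$ paths on $i$ vertices ($i\ge1$) and $\beta_\ell$ cycles of length $\ell$. Let $\mathcal N_F(\alpha,\beta)$ be the number of such subgraphs, and put $j=\sum\alpha_i$.

To split an $\ell$-cycle into paths, choose the size $i$ of the path through a fixed vertex, one of its $i$ positions, and a composition of $\ell-i$. The generating polynomial of these splittings is $\sum_iix_i[z^{\ell-i}](1-p)^{-1}=U_\ell$. Letting $y_\ell$ mark the whole cycle, we get
\begin{equation}\label{eq-expand}
f_F=\sum_{\alpha,\beta}\mathcal N_F(\alpha,\beta)\,x^\alpha y^\beta.
\end{equation}

By symmetry, $\E[X_FX_{F'}]/\mu$ is the conditional mean of $X_{F'}$ given one fixed embedding of $F$. Under this conditioning, the $(d-2)n$ unused half-edges are paired uniformly. An embedding of $F'$ must send each edge either to a pair used by $F$ or to two unused half-edges.

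The edges of the first kind form spanning subgraphs of $F'$ and of $F$ of a common type $(\alpha,\beta)$, and the vertex map is an isomorphism between the two. For given subgraphs, the number of isomorphisms is $\prod_i\alpha_i!\prod_{i\ge2}2^{\alpha_i}\prod_\ell\beta_\ell!(2\ell)^{\beta_\ell}$. The remaining half-edges can be assigned in $d-2$ ways at each end of a nontrivial path, and in $(d-2)(d-3)$ ways at each isolated vertex. Exactly $j$ edges of $F'$ are of the second kind. Therefore
\begin{equation}\label{eq-mixed}
\frac{\E[X_FX_{F'}]}\mu=\sum_{\alpha,\beta}\mathcal N_F(\alpha,\beta)\,\mathcal N_{F'}(\alpha,\beta)\prod_i\alpha_i!\,w_i^{\alpha_i}\prod_\ell\beta_\ell!\,(2\ell)^{\beta_\ell}\;\frac{\match((d-2)n-2j)}{\match((d-2)n)}.
\end{equation}

If $d=3$, the terms with $\alpha_1>0$ vanish in both~\eqref{eq-expand} and~\eqref{eq-mixed}. All other terms have $j\le(d-2)n/2<N$, and then
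\[
\E(2\gamma)^{-j}=\prod_{i=1}^j\frac1{2N-2i}=\frac{\match((d-2)n-2j)}{\match((d-2)n)}.
\]
Distinct monomials $x^\alpha y^\beta$ are orthogonal, and
\[
\E|x^\alpha y^\beta|^2=\prod_i\alpha_i!\,w_i^{\alpha_i}\prod_\ell\beta_\ell!\,(2\ell)^{\beta_\ell}\;\E(2\gamma)^{-j}.
\]
So the right-hand side of~\eqref{eq-mixed} equals $\E[f_F\overline{f_{F'}}]$.
\end{proof}

By the lemma, $f_F\mapsto X_F$ extends to a linear map on the span of the $f_F$ that multiplies norms by $\sqrt\mu$. Compose it with the orthogonal projection onto that span. This gives a linear map $T$, from square-integrable functions of $(x,y)$ to functions of the pairing, such that
\begin{equation}\label{eq-T}
Tf_F=X_F\quad\text{for all }F,\qquad\|Th\|_2\le\sqrt\mu\,\|h\|_2\quad\text{for all }h.
\end{equation}
Thus any decomposition of the functions $f_F$ transfers to the counts $X_F$.

\section{Second moment away from the dominant zero}\label{sec-far}

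In this section we show that the complement of $\cD$ contributes little, even after summing over all cycle types. The argument applies to every $d\ge3$ and every $\theta$.

\begin{proposition}\label{prop-far}
Fix $0<c<e/2$. Suppose that $g\to\infty$, $k\le\lceil K_d(n)\rceil$ and $\Delta_k\gtrsim1$. Then
\[
\sum_{F\in\cF(g,k,c)}\E\big[|f_F|^2;\,\cD^c\big]\lesssim\big(k^{-1/2}+\Delta_k^{-1}\big)\mu.
\]
\end{proposition}

Put $\kappa=2n/(ea^k)$. The hypotheses give $1/a\le\kappa\le1+o(1)$, so $k\asymp\log n$. Increasing $c$, we may assume $c>e/(2a)$. Then $n\le ca^\ell$ for all $\ell>k$ and large $n$, so every $F$ in the family satisfies
\begin{equation}\label{eq-caps}
\ell m_\ell\le ca^\ell\quad(\ell\ne k),\qquad 2\ell m_\ell\le3a^\ell\quad(\text{all }\ell).
\end{equation}
Averaging over $y$ gives $\E[|f_F|^2\mid x]=\prod_\ell Q_\ell(m_\ell)$, where
\begin{equation}\label{eq-Q}
Q_\ell(m)=\E\big[|U_\ell+y_\ell|^{2m}\mid x\big]=\sum_{b=0}^m\binom mb^2b!\,(2\ell)^b|U_\ell|^{2(m-b)}\le\big(|U_\ell|^2+2\ell m\big)^m.
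\end{equation}

We need one estimate for the critical length $k$.

\begin{lemma}\label{lem-Xi}
The variable $\Xi=\exp(\sqrt{2n}\,|U_k|/k)$ satisfies $\E[\Xi;\cS]=O(1)$.
\end{lemma}

\begin{proof}
Let $\sigma=\sum_{i\le k}|x_i|$. By~\eqref{eq-tail-x} there is a constant $c_1>0$ such that, for $0\le t\le1$,
\[
\P(|x_i|>t)\le e^{-c_1nt^2},\qquad\P(\sigma>t)\le ke^{-c_1nt^2/k^2}.
\]
On $\cS$ we have $|U_k|\le a^{k/10}\lesssim n^{1/10}$, so $\Xi\le\exp(O(n^{3/5}))$. Hence the event $\sigma>\frac12$ contributes $o(1)$.

If $\sigma\le\frac12$, then~\eqref{eq-log} gives $|U_k|/k\le|x_k|+\sum_{j\ge2}\sigma^j/j\le|x_k|+\sigma^2$. For $t\ge1$ and large $n$,
\[
\P\big(\sqrt n|x_k|>t,\ \sigma\le\tfrac12\big)\le e^{-c_1t^2},\qquad
\P\big(\sqrt n\sigma^2>t,\ \sigma\le\tfrac12\big)\le ke^{-c_1t\sqrt n/k^2}\le e^{-4t}.
\]
So $\exp(\sqrt{8n}|x_k|)$ and $\exp(\sqrt{8n}\sigma^2)$ have bounded integrals over $\{\sigma\le\frac12\}$, and Cauchy--Schwarz completes the proof.
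\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-far}]
On $\cR$, Theorem~\ref{thm-renewal}(c), \eqref{eq-caps} and~\eqref{eq-Q} give
\[
\prod_\ell Q_\ell(m_\ell)\le B^n\prod_\ell\big((C+3)\ell^2\big)^{m_\ell}=B^ne^{o(n)}
\]
uniformly in $F$, since $m_\ell=0$ for $\ell<g$ and $g\to\infty$. There are $e^{O(\sqrt n)}$ cycle types. So $\cR$ contributes at most $(a-\delta)^ne^{o(n)}$, which is negligible by~\eqref{eq-mu}.

On $\cS$ we drop the constraint $\sum\ell m_\ell=n$ and get
\[
a^{-n}\sum_F\prod_\ell Q_\ell(m_\ell)\le\Sigma_k\prod_{\ell\ge g,\ \ell\ne k}\Sigma_\ell,\qquad\Sigma_\ell=\sum_ma^{-\ell m}Q_\ell(m).
\]
Here $m$ ranges over $0\le m\le ca^\ell/\ell$ if $\ell\ne k$, and over $0\le m\le n/k$ if $\ell=k$.

First let $\ell\ne k$ and $m\ge1$. By Minkowski's inequality and Theorem~\ref{thm-renewal}(b), $a^{-\ell m}Q_\ell(m)\le\tau^{2m}$, where
\[
\tau=a^{-\ell/2}\Big(a^{\ell/10}+\sqrt{2\ell}\,(m!)^{1/(2m)}\Big).
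\]
Recall that $\ell\ge g\to\infty$. If $m\le\ell$, then $\tau\le a^{-\ell/3}$. If $m>\ell$, then $(m!)^{1/m}=(1+o(1))m/e$, so $\tau\le\sqrt{2c/e}+o(1)\le\tau_0$ for a constant $\tau_0<1$. Thus $\Sigma_\ell=1+O(a^{-2\ell/3}+\tau_0^{2\ell})$, and the product over $\ell\ne k$ is $1+o(1)$.

Now let $\ell=k$. Replacing $b$ by $m-b$ in~\eqref{eq-Q}, and using $m\le n/k$,
\[
Q_k(m)=m!\,(2k)^m\sum_b\binom mb\frac{|U_k|^{2b}}{b!\,(2k)^b}\le m!\,(2k)^m\sum_b\frac1{b!^2}\Big(\frac{m|U_k|^2}{2k}\Big)^b\le m!\,(2k)^m\,\Xi.
\]
Put $m_*=n/k$. For $1\le m\le m_*$ we have $m!(2k/a^k)^m\le e\sqrt m\,\kappa^m(m/m_*)^m$, and
\[
(m/m_*)^m\le e^{-m(m_*-m)/m_*}\le e^{-\min(m,\,m_*-m)/2}.
\]
Summing over $m$ gives
\[
\Sigma_k\lesssim\Xi\sqrt{m_*}\,\max(1,\kappa^{m_*})=\Xi\sqrt n\,\max\big(k^{-1/2},\Delta_k^{-1}\big).
\]
Lemma~\ref{lem-Xi} and~\eqref{eq-mu} now give the required bound for $\cS$.
\end{proof}

\section{Comparison with Hamilton cycles and contiguity}\label{sec-compare}

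\subsection{A maximal inequality}
On $\cD$ we expand every $f_F$ in one fixed system of functions. The expansion converges absolutely, which allows us to take a maximum over $F$.

\begin{proposition}\label{prop-compare}
Let $g\le n$, $k$ and $c$ be as in Proposition~\ref{prop-far}, and let $\cF=\cF(g,k,c)$ and $M_\ell=\max_{F\in\cF}m_\ell(F)$. If $\sum_\ell\sqrt\ell\,\theta^\ell M_\ell\to0$ for some fixed $\theta\in(q^{-1/2},1)$, then
\[
\Big\|\max_{F\in\cF}|X_F-X_{C_n}|\Big\|_2\le\big(o(1)+O(\Delta_k^{-1/2})\big)\mu.
\]
\end{proposition}

\begin{proof}
On $\cD$ put $\eta_\ell=\zeta^\ell(U_\ell+y_\ell)-1$. For a finitely supported sequence $\nu=(\nu_\ell)$ of nonnegative integers, let
\[
h_\nu=\one_\cD\,\zeta^{-n}\prod_\ell\eta_\ell^{\nu_\ell}.
\]
Since $\sum\ell m_\ell=n$,
\begin{equation}\label{eq-near}
f_F\one_\cD=\one_\cD\,\zeta^{-n}\prod_\ell(1+\eta_\ell)^{m_\ell}=\sum_\nu h_\nu\prod_\ell\binom{m_\ell}{\nu_\ell}.
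\end{equation}
Given $x$, the $\eta_\ell$ are independent. Theorem~\ref{thm-renewal}(a) and Minkowski's inequality give $\E[|\eta_\ell|^{2j}\mid x]\le(C'\sqrt\ell\,\theta^\ell)^{2j}j!$ for a constant $C'$ and all $j$. Hence
\begin{equation}\label{eq-hnu}
\|h_\nu\|_2\le\|h_0\|_2\prod_\ell\big(C'\sqrt\ell\,\theta^\ell\big)^{\nu_\ell}\sqrt{\nu_\ell!}.
\end{equation}

The size of $h_0$ can be read off from the Hamilton cycle. By~\eqref{eq-near} and~\eqref{eq-hnu}, $\|f_{C_n}\one_\cD\|_2=(1+o(1))\|h_0\|_2$. Proposition~\ref{prop-far} with $k=\lceil K_d(n)\rceil$ gives $\|f_{C_n}\one_{\cD^c}\|_2^2=o(\mu)$. Lemma~\ref{lem-identity} and Theorem~\ref{thm-known}(ii) give $\|f_{C_n}\|_2^2\asymp\mu$. So, for every $d\ge3$ and every $\theta$,
\begin{equation}\label{eq-h0}
\|h_0\|_2^2=\E\big[|\zeta|^{-2n};\,\cD\big]\asymp\mu.
\end{equation}

Now apply $T$ to $f_F=f_F\one_\cD+f_F\one_{\cD^c}$. By~\eqref{eq-near}, for every pairing,
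\[
\max_{F\in\cF}|X_F-Th_0|\le\sum_{\nu\ne0}|Th_\nu|\prod_\ell\frac{M_\ell^{\nu_\ell}}{\nu_\ell!}+\Big(\sum_{F\in\cF}\big|T(f_F\one_{\cD^c})\big|^2\Big)^{1/2}.
\]
Let $t_\ell=C'\sqrt\ell\,\theta^\ell M_\ell$, so that $\sum t_\ell\to0$. By~\eqref{eq-T}, \eqref{eq-hnu} and~\eqref{eq-h0}, the first term has $L^2$ norm at most
\[
O(\mu)\Big(\prod_\ell\frac1{1-t_\ell}-1\Big)=o(\mu).
\]
By~\eqref{eq-T} and Proposition~\ref{prop-far}, the second has norm $O\big(\mu(k^{-1/2}+\Delta_k^{-1})^{1/2}\big)$. Since $C_n\in\cF$, the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} and Theorem~\ref{thm-large}(a)]
Let $3\le d\le6$. Replacing $k$ by $\min(k,\lceil K_d(n)\rceil)$ only enlarges the family and preserves $\Delta_k\to\infty$. Since $a<\sqrt q$, we can fix $\theta\in(q^{-1/2},1/a)$. By~\eqref{eq-caps},
\[
\sum_\ell\sqrt\ell\,\theta^\ell M_\ell\lesssim\sum_{\ell\ge g}(a\theta)^\ell\to0.
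\]

For $d\ge7$, take $g=(2+\epsilon)\log_qn$ and $k=\lceil K_d(n)\rceil$. Then $k\le g$ for large $n$, so $\cF(g,k,1)$ is the family in Theorem~\ref{thm-large}(a). Fix $\theta>q^{-1/2}$ with $\theta^{2+\epsilon}<1/q$. Then $\sum_\ell\sqrt\ell\,\theta^\ell M_\ell\le n\sum_{\ell\ge g}\theta^\ell\to0$.

In both cases Proposition~\ref{prop-compare} gives
\begin{equation}\label{eq-L2}
\Big\|\max_{F\in\cF}|X_F-X_{C_n}|\Big\|_2=o(\mu).
\end{equation}
By Theorem~\ref{thm-known}(i), this remains true after conditioning on simplicity. By Theorem~\ref{thm-known}(iii), $X_{C_n}/\mu$ then converges in distribution to an almost surely positive limit. This proves~\eqref{eq-main}, and in particular w.h.p.\ $\emb(F,G)>0$ for all $F\in\cF$. The first assertion of Theorem~\ref{thm-main} is the case $g=k=\lceil K_d(n)\rceil$.
\end{proof}

\subsection{The critical window and contiguity}

\begin{proof}[Proof of Corollary~\ref{cor-window}]
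If $\Delta_k\to\infty$, apply Theorem~\ref{thm-main} with $g=k$. If $\Delta_k\to0$, apply Markov's inequality to $\CF_k$. Passing to subsequences, it remains to show that the probability stays away from $0$ and $1$ when $\Delta_k\asymp1$. In that case $k<K_d(n)$ and $k\asymp\log n$. Let $F$ be the $k$-cycle factor.

Let $A$ be an event determined by the numbers of cycles of lengths $1$, $2$ and $3$. Then $\E[X_F;A]/\mu$ is the probability of $A$ given one fixed embedding of $F$, and likewise for $C_n$. Choose these two embeddings to use the same half-edges and to differ in at most $n/k$ pairs each, and pair the unused half-edges in the same way in both models. In either model, a given vertex lies on a cycle of length at most $3$ with probability $O(1/n)$. So the three cycle counts agree with probability $1-O(1/k)$, and
\begin{equation}\label{eq-couple}
\E[X_F;A]=\E[X_{C_n};A]+o(\mu).
\end{equation}

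First take $A$ to be simplicity. By Theorem~\ref{thm-known} and~\eqref{eq-couple}, $\E[X_F;A]\gtrsim\mu$. Proposition~\ref{prop-compare} with $g=k$ gives $\E X_F^2\lesssim\mu^2$. Hence $\P(X_F>0,A)\gtrsim1$ by Cauchy--Schwarz.

Next let $A$ be the event that the multigraph is simple and has exactly $j$ triangles, with $j$ fixed. Then $\P(A)\gtrsim1$. By Theorem~\ref{thm-known}(ii), $X_{C_n}/\mu$ is uniformly integrable. So Theorem~\ref{thm-known}(iii) and~\eqref{eq-couple} give
\[
\E[\CF_k\mid A]=\big(e^{4/3}(1-2q^{-3})^j+o(1)\big)\Delta_k.
\]
For large $j$ this is less than $\frac12$. Hence, with probability bounded away from $0$, the multigraph is simple and has no $k$-cycle factor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-contig}]
Let $\E_s$ denote expectation conditioned on simplicity. The density of $\cG(n,F,d)$ with respect to $\cG(n,d)$ is $X_F/\E_sX_F$. Theorem~\ref{thm-known} gives $\E_sX_{C_n}=(e+o(1))\mu$, and~\eqref{eq-L2} gives $\E_s|X_F-X_{C_n}|=o(\mu)$. So the densities for $F$ and $C_n$ differ by $o(1)$ in $L^1$. Both converge in distribution to $W$, which is positive and has mean $1$. This implies contiguity.

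For the decomposition we use induction on $r$, the case $r=0$ being trivial. Girth at least $K_3(n)$ suffices for the first part in every degree, so we may replace $\cG(n,d)$ by $\cG(n,F_r,d)$. Let $\pi_d$ be the probability of simplicity in degree $d$. There are $\pi_d\match(dn)/d!^n$ simple $d$-regular graphs on $[n]$. So the probability that a uniform copy of $F_r$ shares no edge with an independent $H\sim\cG(n,d-2)$ equals
\[
\frac{\E_sX_{F_r}}{n!}\cdot\frac{\pi_d\,\match(dn)/d!^n}{\pi_{d-2}\,\match((d-2)n)/(d-2)!^n}=\frac{\E_sX_{F_r}}\mu\cdot\frac{\pi_d}{\pi_{d-2}}\gtrsim1.
\]
By induction, w.h.p.\ $H$ decomposes into $F_1,\ldots,F_{r-1}$ and a perfect matching. By the last display, this still holds w.h.p.\ after conditioning on disjointness.
\end{proof}

\section{Degrees at least seven}\label{sec-large}

Let $d\ge7$. Whenever $k\mid n$, write $m=n/k$ and let $F$ be the $k$-cycle factor.

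\begin{proof}[Proof of Theorem~\ref{thm-large}(b)]
Let $k\mid n$ and $k\ge K_d(n)$. By part~(a) we may assume $k\le3\log_qn$. Since $a<q$, we can fix $\theta\in(q^{-1/2},a^{-1/2})$. Then $\theta^{2k}\le n^{-1-\delta}$ for some constant $0<\delta<\frac12$. On $\cD$, \eqref{eq-Q} gives
\[
Q_k(m)\le|\zeta|^{-2n}\big((1+C\theta^k)^2+2n\theta^{2k}\big)^m\le|\zeta|^{-2n}\exp\big(O(n^{1-\delta})\big).
\]
Combine this with~\eqref{eq-h0}, Lemma~\ref{lem-identity}, and Proposition~\ref{prop-far} for the family of girth at least $\lceil K_d(n)\rceil$. We get $\E X_F^2\le\mu^2\exp(O(n^{1-\delta}))$, and hence $\P(X_F>0)\ge\exp(-O(n^{1-\delta}))$.

Let $Y$ be the largest number of vertex-disjoint $k$-cycles. Switching the partners in two pairs changes $Y$ by at most $2$. The switching inequality for pairings~\cite[Theorem~2.19]{Wormald} therefore gives
\[
\P(|Y-\E Y|\ge t)\le2\exp\big(-t^2/(4dn)\big).
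\]
Since $Y=m$ whenever $X_F>0$, this forces $\E Y\ge m-O(n^{1-\delta/2})$. A second application shows that w.h.p.\ $kY\ge n-n^{1-\delta/3}$.

Now let $k\le(1-\epsilon)K_d(n)$, and suppose that $t=n-jk\le\eta n$ for a small constant $\eta$. The expected number of collections of $j$ vertex-disjoint $k$-cycles is
\[
\frac{n!}{t!}\,\frac{(d(d-1))^{n-t}}{j!\,(2k)^j}\,\frac{\match((d-2)n+2t)}{\match(dn)}\le\frac{\mu\,(en/t)^t}{(2jk/e)^j}\le\mu\,(e/\eta)^{\eta n}\,a^{-(1-2\eta)n/(1-\epsilon)}
\]
for large $n$, where $(en/t)^t=1$ if $t=0$. By~\eqref{eq-mu} this is exponentially small once $\eta$ is small in terms of $\epsilon$. Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-large}(c)]
Put $s=n^2q^{-k}$. Then $n^\epsilon\le s\le n^{1-\Omega(1)}$, the upper bound because $k\ge K_d(n)$ and $a<q$. Fix $\theta$ so close to $q^{-1/2}$ that $\lambda=(q\theta^2)^k\le n^{\epsilon/10}$, and let $b=\lfloor sn^{-\epsilon/5}\rfloor\le m$.

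On $\cD$, Theorem~\ref{thm-renewal}(a) gives $|U_k|^2\le2q^k\lambda$. Since $n\theta^k=\sqrt{s\lambda}=o(b)$, it also gives $|U_k|^{2m}\ge|\zeta|^{-2n}e^{-o(b)}$. Keep only the $b$-th term of~\eqref{eq-Q}, and use $\binom mb^2b!\ge(m^2/(eb))^b$. On $\cD$ and for large $n$, this yields
\[
Q_k(m)\ge|U_k|^{2m}\Big(\frac{s}{e\,k\,b\,\lambda}\Big)^b\ge|\zeta|^{-2n}e^{-o(b)}\Big(\frac{n^{\epsilon/10}}{ek}\Big)^b\ge|\zeta|^{-2n}e^b.
\]
By~\eqref{eq-h0} and Lemma~\ref{lem-identity}, $\E X_F^2\gtrsim e^b\mu^2$. Since $b\ge n^{4\epsilon/5}-1$ and $\CF_k$ is a constant multiple of $X_F$, the result follows.
\end{proof}

\end{document}
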